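\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\renewcommand{\thecorollary}{\thetheorem\alph{corollary}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Det}{{\det}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\begin{center}
{\LARGE\bf Vertex models for virtual links\\[1mm] by cutting edges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2mm}

\noindent
{\small
{\bf Abstract.}
We give a short proof of Schrijver's characterization of the partition
functions of vertex models on virtual link diagrams, over the complex and
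over the real numbers. The complex model is obtained by cutting all edges of
a diagram, with Wick's formula guaranteeing that no information is lost. It
satisfies the Yang--Baxter equation whenever the given function is a link
invariant. For the real case, Laplace's method shows that a complex model of
least norm is already real. The fundamental theorems of invariant theory and
the Procesi--Schwarz theorem are not assumed.
}

\section{Introduction and survey of results}

Schrijver \cite{Sch} determined which invariants of virtual links (in the
sense of Kauffman \cite{Kau}) come from a vertex model (in the sense of de la
Harpe and Jones \cite{HJ}). His work belongs to a line of research started
by Szegedy \cite{Sze} for graphs. The purpose of this paper is to reach the
same characterization by more elementary means.

A \emph{crossing} of a graph is a vertex of degree 4 whose four edge ends
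are cyclically ordered, with one opposite pair marked as passing over. A
\emph{virtual link diagram}, or \emph{diagram}, is a finite graph all of
whose vertices are crossings. We allow loops and parallel edges, and also
components consisting of one edge without vertices. Such a component is
denoted by $O$. Let $\GG$ be the set of isomorphism classes of diagrams.
Under disjoint union, the formal linear combinations of diagrams form a
commutative algebra $\C\GG$, with the empty diagram as its unit. Functions on
$\GG$ are extended linearly to $\C\GG$. We call $f:\GG\to\C$
\emph{multiplicative} if it is a unital algebra homomorphism on $\C\GG$.

Let $n\geq0$ be an integer and $[n]:=\{1,\ldots,n\}$. An $n$-state
\emph{vertex model} is a tensor $R\in(\C^n)^{\otimes4}$ with
$R_{ijkl}=R_{klij}$. These tensors form a linear space $\MM_n$. The
\emph{partition function} of $R$ is
\begin{equation}\label{pf}
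f_R(G):=\sum_{\phi:EG\to[n]}\ \prod_{v\in VG}R_{\phi(\delta(v))},
\end{equation}
where $\delta(v)$ lists the four edges at $v$ in cyclic order, starting with
one that passes over. In particular $f_R(O)=n$. We call $f_R$ an
\emph{$n$-state partition function}.

In terms of the tangles and the antisymmetrizer $\Det_{n+1}$ defined in
Section~\ref{tangles}, the results of \cite{Sch} that we prove are the
following.
\begin{itemize}
\item A function $f:\GG\to\C$ is an $n$-state partition function if and only
if it is multiplicative, $f(O)=n$, and $f(\Det_{n+1}\cdot T)=0$ for all
$2(n+1)$-tangles $T$ (Corollary~\ref{char}).
\item If $f$ is moreover invariant under the Reidemeister moves, the model
can be chosen to satisfy the corresponding tensor equations
(Theorem~\ref{reid}).
\item For fixed $n$, these functions form an affine variety
(Theorem~\ref{imker} and Corollary~\ref{variety}).
\item The model can be chosen real if and only if $f$ is real and the matrix
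$(f(T\cdot T'))$, indexed by the $4$-tangles, is positive semidefinite
(Theorem~\ref{real}).
\end{itemize}
The condition $f(O)=n$ is not listed in \cite{Sch}, but it is needed if the
number of states is to be exactly $n$. Corollary~\ref{atmost} shows that
without it one obtains precisely the partition functions with at most $n$
states. We do not revisit the separate uniqueness theorem of \cite{Sch}.

The proof in \cite{Sch} combines the first and second fundamental theorems
for the orthogonal group \cite{Weyl} with reductivity and the
Nullstellensatz, as does that of Draisma, Gijswijt, Lov\'asz, Regts, and
Schrijver \cite{DGLRS} for graphs. A second round of invariant theory, on
tangles, handles the Reidemeister moves. Whistler \cite{Whi} recently
obtained more general characterizations for graphs from Deligne's theorem on
tensor categories. For the real case, both \cite{Sch} and Regts, Schrijver,
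and Sevenster \cite{RSS} invoke the theorem of Procesi and Schwarz \cite{PS}.
That theorem has an elementary proof for finite groups (see Moustrou, Riener,
and Schabert \cite{MRS}), and is extended to compact groups through Luna's
slice theorem.

In our proof of the complex case no group acts. We let edges end in colored
pins, and make the pins orthonormal. The antisymmetrizer relation then says
that an edge may be cut, and cutting all edges gives the sum \eqref{pf}. The
only thing to check is that the Gram minors of the pins may be inverted. This
holds because a Gaussian matrix is almost surely nonsingular. The real case
follows from a single application of Laplace's method.

Several ideas are borrowed. Adjoining a basis by a ring extension comes from
Deligne's construction of fibre functors \cite{Del}. Theorem~\ref{main} has
the form of Procesi's converse to the Cayley--Hamilton theorem \cite{Pro};
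statements of this kind for tensor diagrams were derived from invariant
theory by Derksen and Makam \cite{DM} (see Raynor \cite{Ray} for the
orthogonal group). Vectors of least norm are the tool of Kempf and Ness
\cite{KN}, and they also underlie \cite{PS}. Asymptotic integrals at such
vectors occur in work of Franks and Walter \cite{FW}. Our contribution is the
way Wick's formula is used in Theorem~\ref{main} and Laplace's method in
Theorem~\ref{real}.

\section{Tangles}\label{tangles}

A \emph{$k$-tangle} is defined like a diagram, but has in addition $k$
vertices of degree 1, labeled $1,\ldots,k$. A \emph{quantum $k$-tangle} is a
formal linear combination of $k$-tangles. To \emph{glue} two vertices of
degree 1 is to identify them and then suppress the resulting vertex. For
$k$-tangles $T,T'$, the diagram $T\cdot T'$ arises by gluing equally labeled
vertices. This product is extended bilinearly.

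For $\pi\in S_k$, let $T_\pi$ be the $2k$-tangle whose edges join $i$ to
$k+\pi(i)$ for $i\in[k]$. Put
\begin{equation}
\Det_k:=\sum_{\pi\in S_k}\sgn(\pi)T_\pi .
\end{equation}
The elements $\Det_k\cdot T$, for all $2k$-tangles $T$, span an ideal $J_k$
of $\C\GG$. Let $I_n$ be the ideal generated by $J_{n+1}$ and $O-n$. Given
any ideal $I$ of $\C\GG$, call a quantum $k$-tangle $\tau$ \emph{$I$-null} if
$\tau\cdot T\in I$ for all $k$-tangles $T$.

For a $k$-tangle $T$, define $f_R(T)\in(\C^n)^{\otimes k}$ as follows. Its
entry at $x\in[n]^k$ is the sum \eqref{pf}, with the product taken over the
crossings, and with $\phi$ required to have value $x_j$ on the edge at label
$j$, for each $j$. This definition also makes sense if the entries of $R$ lie
in a commutative $\C$-algebra. With a dot denoting the standard bilinear form
on tensors, we have
\begin{equation}\label{glue}
f_R(T\cdot T')=f_R(T)\cdot f_R(T').
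\end{equation}
The entry of $f_R(\Det_{n+1})$ at $(x,y)\in[n]^{n+1}\times[n]^{n+1}$ is the
determinant of the matrix $(\delta_{x_iy_j})$, which has two equal rows. So
$f_R(\Det_{n+1})=0$, and
\begin{equation}\label{nec}
\text{$f_R$ is multiplicative and $f_R(I_n)=0$, for each $R\in\MM_n$.}
\end{equation}

For a perfect matching $M$ on $[k]$, let $t_M\in(\R^n)^{\otimes k}$ have
entry 1 at $x\in[n]^k$ if $x$ is constant on each edge of $M$, and entry 0
otherwise. Let $\Gamma$ be an $n\times n$ matrix of independent real standard
Gaussian variables. \emph{Wick's formula} (Isserlis \cite{Iss}) states that
\begin{equation}\label{wick}
\E\bigl[\Gamma^{\otimes k}\bigr]=\sum_M t_Mt_M\T,
\end{equation}
where $M$ runs over the perfect matchings on $[k]$. It is obtained by
comparing coefficients in
$\E[\exp\sum a_{ij}\Gamma_{ij}]=\exp(\frac12\sum a_{ij}^2)$.

\section{Constructing the vertex model}

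We first construct a model with entries in an algebra. For the
characterization one takes $I=\Ker f$ below, so that $\C\GG/I=\C$.

\begin{theorem}\label{main}
Let $I$ be a proper ideal of $\C\GG$ containing $I_n$. Then there are a
commutative algebra $B\supseteq\C\GG/I$ and an $n$-state vertex model $R$
with entries in $B$ such that $f_R(G)=G+I$ for each diagram $G$, and
$f_R(\tau)=0$ for each $I$-null quantum tangle $\tau$.
\end{theorem}

\begin{proof}
A \emph{pin} is an unlabeled vertex of degree 1 carrying a color from $[n]$.
Different pins may have the same color. \emph{Pinned} diagrams and tangles
are diagrams and tangles in which pins are allowed. Under disjoint union, the
linear combinations of (isomorphism classes of) pinned diagrams form a
commutative algebra $P\supseteq\C\GG$. For a $k$-tangle $T$ and $x\in[n]^k$,
let $T_x\in P$ arise by turning each label $j$ into a pin of color $x_j$.

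Let $N\subseteq P$ be spanned by all $\tau\cdot S$, where, for some $k$,
$\tau$ is an $I$-null quantum $k$-tangle and $S$ is a pinned $k$-tangle. Then
$N$ is an ideal of $P$ containing $I$.

Let $g_{ij}\in P$ be a single edge joining pins of colors $i$ and $j$. Let
$d$ be the product of the leading principal minors of the symmetric matrix
$g=(g_{ij})$.

\medskip\noindent
\emph{I. The algebra $\C\GG/I$ embeds in $(P/N)[d^{-1}]$.}
For a pinned diagram or tangle $F$, let $w(F)$ be the sum of the results of
gluing all pins of $F$ in pairs, over all perfect matchings of the pins that
pair only equal colors. Extend $w$ linearly. Since
$w(\tau\cdot S)=\tau\cdot w(S)$, we have $w(N)\subseteq I$. For each
polynomial $q$ in the entries of $g$,
\begin{equation}\label{moment}
w(q(g))\equiv\E\bigl[q(\Gamma\T\Gamma)\bigr]\pmod{O-n}.
\end{equation}
To see this, take $q(g)=g_{x_1x_2}g_{x_3x_4}\cdots g_{x_{k-1}x_k}$ and
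$M_0:=\{12,34,\ldots\}$. Then $q(\Gamma\T\Gamma)$ is the entry at $x$ of
$t_{M_0}\T\Gamma^{\otimes k}$. By \eqref{wick}, its expectation is
$\sum_Mn^{c(M)}$, where $M$ runs over the perfect matchings that pair only
equal colors, and $c(M)$ is the number of cycles formed by $M_0$ and $M$. On
the other hand, $w(q(g))=\sum_MO^{c(M)}$.

As $\Gamma\T\Gamma$ is almost surely positive definite, \eqref{moment} shows
that $w(d^m)$ is congruent modulo $I$ to a positive number, for each
$m\geq0$. Now if $\gamma\in\C\GG$ vanishes in $(P/N)[d^{-1}]$, then
$\gamma d^m\in N$ for some $m$. So $\gamma w(d^m)=w(\gamma d^m)\in I$, and
hence $\gamma\in I$.

\medskip\noindent
\emph{II. Making the pins orthonormal.}
The leading principal minors of $g$ are units in $(P/N)[d^{-1}]$. So the
Gram--Schmidt process brings $g$ to diagonal form, with units on the
diagonal. Let $B$ be obtained by adjoining square roots of these units. (Any
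commutative ring $A$ embeds in $A[z]/(z^2-a)$.) Then $B\supseteq\C\GG/I$,
and $U\T gU$ is the identity matrix for some $U\in B^{n\times n}$.

Each pinned diagram has the form $T_x$. Define a linear map $\chi:P\to B$ by
\begin{equation}
\chi(T_x):=\sum_{y\in[n]^k}U_{y_1x_1}\cdots U_{y_kx_k}\,T_y .
\end{equation}
This does not depend on how the pins are numbered. The map $\chi$ is an
algebra homomorphism with $\chi(G)=G+I$ for $G\in\GG$ and
$\chi(g_{ij})=\delta_{ij}$. Moreover $\chi(N)=0$, because recoloring the pins
of $\tau\cdot S$ gives an element of the same form.

\medskip\noindent
\emph{III. Cutting edges.}
Choose an edge of a pinned diagram $F$. Let $F^i$ arise by cutting this edge
and putting a pin of color $i$ on each of the two new ends. Then
\begin{equation}\label{cut}
\chi(F)=\sum_{i=1}^n\chi(F^i).
\end{equation}
Indeed, form a pinned $2(n+1)$-tangle $S$ by labeling the two new ends $n+1$
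and $2n+2$ instead, and adding, for each $i\in[n]$, two edges that join the
labels $i$ and $n+1+i$ to new pins of color $i$. As $\Det_{n+1}$ is $I$-null,
$\chi(\Det_{n+1}\cdot S)=0$. The term $T_\pi\cdot S$ has a factor
$g_{i\pi(i)}$ whenever $i,\pi(i)\leq n$. So it is killed by $\chi$ unless
$\pi$ is the identity or a transposition $(i,n+1)$. The identity contributes
$\chi(F)$, and the transposition contributes $-\chi(F^i)$. This proves
\eqref{cut}.

Let $R_{ijkl}$ be the value of $\chi$ on a single crossing with pins of
colors $i,j,k,l$ in cyclic order, the first and third passing over. Then
$R_{ijkl}=R_{klij}$. Apply \eqref{cut} once to each edge of $T_x$. This gives
a sum over all $\phi:ET\to[n]$. The term for $\phi$ has a factor
$R_{\phi(\delta(v))}$ for each crossing $v$, a factor $\delta_{x_j\phi(e)}$
for each label $j$ with incident edge $e$, and a factor 1 for each copy of
$O$. Hence
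\begin{equation}
\chi(T_x)=f_R(T)_x .
\end{equation}
For $k=0$ this says $f_R(G)=G+I$. If $\tau$ is $I$-null, then $\tau_x\in N$
for each $x$, and so $f_R(\tau)=0$.
\end{proof}

\begin{corollary}\label{char}
A function $f:\GG\to\C$ is an $n$-state partition function if and only if $f$
is multiplicative, $f(O)=n$, and $f(J_{n+1})=0$. In that case $f=f_R$ for
some $R\in\MM_n$ such that $f_R(\tau)=0$ for each $(\Ker f)$-null quantum
tangle $\tau$.
\end{corollary}

\begin{proof}
Necessity is \eqref{nec}. For sufficiency, apply Theorem~\ref{main} to
$I:=\Ker f$. The entries of $R$ generate a nonzero, finitely generated
commutative $\C$-algebra. By the weak Nullstellensatz, such an algebra has a
unital homomorphism to $\C$. Apply it to the entries of $R$.
\end{proof}

\begin{corollary}\label{atmost}
A function $f:\GG\to\C$ is multiplicative with $f(J_{n+1})=0$ if and only if
it is an $m$-state partition function for some $m\leq n$.
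\end{corollary}

\begin{proof}
If $R\in\MM_m$ with $m\leq n$, then $f_R(\Det_{n+1})=0$ as in
Section~\ref{tangles}. Conversely, take the least $m\geq0$ with
$f(J_{m+1})=0$. As $J_0=\C\GG$, there is a $2m$-tangle $T$ with
$f(\Det_m\cdot T)\neq0$. Let $T'$ arise from $T$ by raising the labels
$m+1,\ldots,2m$ by one and adding an edge with labels $m+1$ and $2m+2$. Then
\begin{equation}
\Det_{m+1}\cdot T'=(O-m)(\Det_m\cdot T).
\end{equation}
Here the permutations fixing $m+1$ give the term with $O$. Deleting $m+1$
from its cycle in the other permutations gives each element of $S_m$ exactly
$m$ times, with the sign reversed. Hence $f(O)=m$, and Corollary~\ref{char}
applies.
\end{proof}

\section{Reidemeister moves}

A Reidemeister move replaces a certain $k$-tangle $T_1$ inside a diagram by a
$k$-tangle $T_2$. Call $\rho:=T_1-T_2$ a \emph{Reidemeister relation}. Thus
$f$ is a \emph{virtual link invariant} if and only if $f(\rho\cdot T)=0$ for
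all such $\rho$ and all $k$-tangles $T$. Call $R\in\MM_n$ an
\emph{R-matrix} if $f_R(\rho)=0$ for all Reidemeister relations $\rho$. These
are the three tensor equations considered in \cite{Sch}, the third move
giving the Yang--Baxter equation.

\begin{theorem}\label{reid}
A function $f:\GG\to\C$ equals $f_R$ for some R-matrix $R\in\MM_n$ if and
only if it is both an $n$-state partition function and a virtual link
invariant.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{glue}. Conversely, each Reidemeister relation
is $(\Ker f)$-null, so the model given by Corollary~\ref{char} is an
R-matrix.
\end{proof}

\section{The variety of partition functions}

The characterization is now complete in the complex case. We next recover the
description of the algebra of partition functions in \cite{Sch}, with the
relation $O-n$ added to the kernel.

Let $O_n$ be the complex orthogonal group and $O_n(\R)$ the real one. They act
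on tensors by $U^{\otimes k}$, and they fix each $t_M$. Wick's formula gives
a quick proof of the classical converse \cite{Weyl} (another probabilistic
proof was given by Dahlqvist \cite{Dah}):
\begin{equation}\label{fft}
\text{the $t_M$ span the $O_n(\R)$-invariant tensors in $(\R^n)^{\otimes k}$.}
\end{equation}
Indeed, let $v$ be invariant and orthogonal to all $t_M$. By \eqref{wick},
$\E[v\T\Gamma^{\otimes k}v]=0$. Almost surely, $\Gamma=US$ with $U$
orthogonal and $S$ positive definite. If $v\neq0$, this gives
$v\T\Gamma^{\otimes k}v=v\T S^{\otimes k}v>0$, a contradiction.

Let $\OO(\MM_n)$ be the algebra of polynomial functions on $\MM_n$. Define
the homomorphism $p_n:\C\GG\to\OO(\MM_n)$ by $p_n(G)(R):=f_R(G)$.

\begin{theorem}\label{imker}
$\Ker p_n=I_n$ and $\Img p_n=\OO(\MM_n)^{O_n}$.
\end{theorem}

\begin{proof}
By \eqref{nec}, $I_n\subseteq\Ker p_n$; in particular, $I_n$ is proper. If
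the polynomial $p_n(\gamma)$ is zero, it vanishes at the model $R$ that
Theorem~\ref{main} provides for $I=I_n$. So $\gamma+I_n=f_R(\gamma)=0$, that
is, $\gamma\in I_n$.

Up to factors $n$, the polynomials $p_n(G)$ are the functions
$R\mapsto t_M\cdot R^{\otimes m}$, with $M$ a perfect matching on $[4m]$.
They are therefore invariant. Conversely, write an invariant homogeneous
polynomial of degree $m$ as $R\mapsto v\cdot R^{\otimes m}$. By averaging, we
may take $v$ to be $O_n(\R)$-invariant. Now apply \eqref{fft} to the real and
imaginary parts of $v$.
\end{proof}

\begin{corollary}\label{variety}
The $n$-state partition functions are the points of the affine variety with
coordinate ring $\C\GG/I_n\cong\OO(\MM_n)^{O_n}$. The virtual link invariants
among them form a closed subvariety.
\end{corollary}

\begin{proof}
The algebra $\OO(\MM_n)^{O_n}$ is reduced, and it is finitely generated by
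Hilbert's finiteness theorem \cite{Weyl}. By Corollary~\ref{char}, the
homomorphisms $\C\GG/I_n\to\C$ are the $n$-state partition functions. The
link invariants are the common zeros of the elements $\rho\cdot T$, with
$\rho$ a Reidemeister relation.
\end{proof}

\section{The real case}

\begin{theorem}\label{real}
A function $f:\GG\to\R$ equals $f_R$ for some real $R\in\MM_n$ if and only if
$f$ is multiplicative, $f(O)=n$, $f(J_{n+1})=0$, and the matrix
$(f(T\cdot T'))$, indexed by the $4$-tangles, is positive semidefinite.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{glue} and \eqref{nec}. For sufficiency, the set
of $R\in\MM_n$ with $f_R=f$ is closed, and it is nonempty by
Corollary~\ref{char}. Choose $R=X+\ii Y$ in this set, with $X$ and $Y$ real
and $|X|^2+|Y|^2$ minimal. We show that $Y=0$.

Let $W$ be the \emph{real} span of the tensors $f_R(T)$, for all $4$-tangles
$T$. By \eqref{glue} and positive semidefiniteness, $v\cdot v\geq0$ for each
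$v\in W$. Taking for $T$ a single crossing gives $R\in W$. So it suffices to
prove $X\in W$, as then $\ii Y\in W$ and hence $-|Y|^2\geq0$.

Let $\Omega$ be the $O_n(\R)$-orbit of $X$. It is a compact submanifold of
$(\R^n)^{\otimes4}$, of dimension $D$ say. Its volume measure $dZ$ (counting
measure if $D=0$) is invariant. We will show that
\begin{equation}\label{limit}
X=\lim_{t\to\infty}
\frac{\int_\Omega e^{tR\cdot Z}\,Z\,dZ}{\int_\Omega e^{tR\cdot Z}\,dZ}.
\end{equation}
This implies $X\in W$, as follows. By \eqref{fft}, each
$\int_\Omega Z^{\otimes m}dZ$ is a real combination of tensors $t_M$.
Contracting with copies of $R$, we see that $\int_\Omega(R\cdot Z)^mdZ$ is a
real combination of values $f(G)$, and that $\int_\Omega(R\cdot Z)^mZ\,dZ$ is
a real combination of tensors $f_R(T)$ with $T$ a $4$-tangle. Now expand the
exponentials in \eqref{limit}. The denominator is real, and since $W$ is
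closed, the numerator lies in $W$. Hence so does the limit.

To prove \eqref{limit}, we first observe that $Y$ is normal to $\Omega$ at
$X$. Let $A$ be a real skew-symmetric $n\times n$ matrix. Write
$(e^{sA})^{\otimes4}=e^{s\hat A}$, so that $\hat A$ is real and
skew-symmetric. For real $s$, the matrix $e^{\ii sA}$ belongs to $O_n$, so
$e^{\ii s\hat A}R$ also has partition function $f$. The derivative at $s=0$
of its squared Hermitian norm is $4\,Y\cdot\hat AX$. By minimality, this is
zero. The vectors $\hat AX$ make up the tangent space of $\Omega$ at $X$,
which proves the observation.

For $Z\in\Omega$ we have $|Z|=|X|$, and hence
\begin{equation}\label{phase}
R\cdot(Z-X)=-\tfrac12|Z-X|^2+\ii\,Y\cdot(Z-X).
\end{equation}
Near $X$, write $\Omega$ as a graph over its tangent space:
$Z=X+u+O(|u|^2)$, with $|Z-X|\geq|u|$. As $Y\cdot u=0$, \eqref{phase} equals
$-\frac12|u|^2+\ii\,b(u)+O(|u|^3)$ for some real quadratic form $b$, and its
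real part is at most $-\frac12|u|^2$. Then for each continuous function $h$
on $\Omega$,
\begin{equation}\label{laplace}
\lim_{t\to\infty}t^{D/2}\int_\Omega e^{tR\cdot(Z-X)}h(Z)\,dZ
=h(X)\int_{\R^D}e^{-\frac12|v|^2+\ii b(v)}\,dv .
\end{equation}
Indeed, outside a small neighborhood of $X$ the integrand is exponentially
small in $t$, by \eqref{phase}. Inside it, substitute $u=v/\sqrt t$ and use
dominated convergence, with a constant multiple of $e^{-|v|^2/2}$ as bound.
If $b$ has eigenvalues $\lambda_1,\ldots,\lambda_D$, the last integral in
\eqref{laplace} equals $\prod_j(2\pi/(1-2\ii\lambda_j))^{1/2}$, which is
nonzero. Dividing \eqref{laplace} for $h(Z)=Z$ by \eqref{laplace} for $h=1$
gives \eqref{limit}.
\end{proof}

By Corollary~\ref{atmost}, omitting the condition $f(O)=n$ from
Theorem~\ref{real} characterizes the partition functions of real models with
at most $n$ states.

\begin{corollary}
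A function $f:\GG\to\R$ equals $f_R$ for some real R-matrix $R\in\MM_n$ if
and only if it is a virtual link invariant satisfying the conditions of
Theorem~\ref{real}.
\end{corollary}

\begin{proof}
Necessity follows from Theorems~\ref{reid} and~\ref{real}. Conversely, take a
real $R$ with $f=f_R$. For each Reidemeister relation $\rho$, \eqref{glue}
gives $|f_R(\rho)|^2=f(\rho\cdot\rho)=0$.
\end{proof}

\end{document}
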